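\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\tF{\widetilde F}
\def\tG{\widetilde G}
\def\ii{\mathrm{i}}
\newcommand{\coc}{\operatorname{c-occ}}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Pat}{Pat}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\size}{size}

\title{Asymptotic normality of consecutive patterns in permutations encoded by generating trees with labels of any dimension}
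\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga proved a central limit theorem for the number of consecutive occurrences of a pattern in uniform permutations from families whose generating tree has one-dimensional labels. He asked about multi-dimensional labels, joint convergence and positivity of the variance. We answer these three questions.

In our theorem the labels range over an arbitrary subset of $\Z^d$, possibly with an additional finite component. The error in the normal approximation is $O(H_n/\sqrt n)$, where $H_n$ is read off from the enumeration of the family and is $O(\log n)$ for centered walks in cones. In this generality both the rate and the resulting condition $H_n=o(\sqrt n)$ are optimal. The proof rests on an entropy estimate for conditioned walks which uses no geometry.

For permutations avoiding a monotone pattern of any size at least four, and for fifteen families including Baxter, semi-Baxter and strong-Baxter permutations, we obtain joint convergence with all moments, a Berry--Esseen bound, a local limit theorem, and the exact list of patterns with positive variance.
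\end{abstract}

\section{Introduction}

\subsection{Generating trees with several labels}

A generating tree builds the permutations of a family one entry at a time. Its vertices carry labels, and the labels along a branch form a walk. Borga \cite{B21} used this to view a uniform permutation as a conditioned random walk, and deduced a central limit theorem (CLT) for consecutive patterns. His walks are one-dimensional and go up by at most one at each step, so that the cycle lemma removes the positivity constraint.

The usual trees of many classical families have several labels. There are two for Baxter permutations, and $q-1$ for permutations with no increasing subsequence of length $q+1$. The walk is then confined to a cone, and the cycle lemma does not apply. We show that the shape of the constraint plays no role in the CLT. It is enough to control its probability.

\subsection{Limit theorems for consecutive patterns}

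For unrestricted permutations we refer to Hofer \cite{Hofer} and the references there. For constrained permutations, the following works are the closest to ours.
\begin{itemize}
\item The main theorem of \cite{B21} is a CLT for one pattern at a time, with no rate and with a variance that might vanish. It is applied there to ten families. The three questions of the abstract appear among the open problems of that paper.
\item For Baxter permutations, Borga and Maazoun \cite{BM22} proved local convergence, which amounts to a law of large numbers for consecutive patterns. Zhao \cite{Zhao} proved central and local limit theorems for the number of descents, starting from an exact formula.
\item Borga \cite{B22} encoded semi-Baxter and strong-Baxter permutations by walks in a quadrant, using the trees of Bouvel, Guerrini, Rechnitzer and Rinaldi \cite{BGRR}. With the estimates of Denisov and Wachtel \cite{DW}, this gave their permuton limits.
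\item Hoffman, Rizzolo and Slivken \cite{HRS} found the scaling limit of permutations avoiding a long monotone pattern. These permutations split into well separated monotone sequences, a picture that reappears in Section~\ref{sec:mono}.
\item Kleiner \cite{Kl} recently obtained joint Gaussian limits and covariance ranks for permutations avoiding \emph{consecutive} patterns of size three. These families grow factorially and are treated by transfer operators.
\end{itemize}

\subsection{An overview of the main result}

Our argument has three steps.
\begin{itemize}
\item As in \cite{B21}, we weight the jumps of the labels exponentially. The weights give an upper bound of order $\lambda^n$ for the number of permutations of size $n$. We let $H_n$ be $\log n$ plus the logarithmic loss in this bound.
\item We consider a lattice walk conditioned to avoid an arbitrary set. Reading its relative entropy forwards and backwards in time gives two gradient estimates. After its linear part is removed, a sum of local functions of the steps is affected by the conditioning only through products of two gradients. This yields a Berry--Esseen bound (Proposition~\ref{prop:walk}).
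\item We cut the walk of labels into independent blocks and transfer the bound to permutations (Theorem~\ref{thm:main}).
\end{itemize}
The two readings of the entropy are in the spirit of F\"ollmer's approach to time reversal \cite{Fo}, and we use a differential equation for the characteristic function as in Tikhomirov's method \cite{Ti}.

Here is the outcome for concrete families. We write $\bm N$ for a standard Gaussian variable and $\mathfrak n_s$ for the centered Gaussian density of variance $s$.

\begin{thm}\label{thm:examples}
Let $\CC$ be one of the following families:
\begin{itemize}
\item[(M)] $\Av(12\cdots(q+1))$, with $q\ge3$;
\item[(B)] $\Av(B)$, with $B$ a non-empty subset of $\{2\underline{41}3,\ 3\underline{41}2,\ 3\underline{14}2,\ 2\underline{14}3\}$.
\end{itemize}
Let $\bm\sigma_n$ be uniform among the permutations of size $n$ in $\CC$. There are constants $\mu_\pi,\gamma_\pi\geq0$ with the following properties.
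\begin{enumerate}
\item The variables $(\coc(\pi,\bm\sigma_n)-n\mu_\pi)/\sqrt n$, indexed by all patterns $\pi$, converge jointly in distribution and with all mixed moments to a centered Gaussian family with variances $\gamma_\pi^2$.
\item Let $|\pi|=h\ge2$. Then $\gamma_\pi>0$ if and only if $\mu_\pi>0$. In case (B) this holds exactly when $\pi\in\CC$. In case (M) it holds exactly when $\asc(\pi^{-1})<q$, and
\[\mu_\pi=q^{-h}\binom{q+h-1-\asc(\pi^{-1})}{h}.\]
\item If $\gamma_\pi>0$, then uniformly in $t\in\R$ and $j\in\Z$,
\begin{align*}
\P\big(\coc(\pi,\bm\sigma_n)\le n\mu_\pi+t\gamma_\pi\sqrt n\big)&=\P(\bm N\le t)+O\Big(\frac{\log n}{\sqrt n}\Big),\\
\P\big(\coc(\pi,\bm\sigma_n)=j\big)&=\mathfrak n_{n\gamma_\pi^2}(j-n\mu_\pi)+O\Big(\frac{\log^2 n}{n}\Big).
\end{align*}
\item In case (B), the limiting covariance matrix of the patterns of size $h\ge2$ has rank $|\CC^h|-|\CC^{h-1}|$.
\end{enumerate}
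\end{thm}

Case (B) includes semi-Baxter ($2\underline{41}3$), plane ($2\underline{14}3$), Baxter ($2\underline{41}3$, $3\underline{14}2$), twisted Baxter ($2\underline{41}3$, $3\underline{41}2$) and strong-Baxter ($2\underline{41}3$, $3\underline{14}2$, $3\underline{41}2$) permutations. The rank in item 4 is given by the same formula as the dimension of the feasible regions of Borga and Penaguiao \cite{BP}.

\subsection{Notation for permutations and patterns}

Let $\mathcal S$ be the set of all permutations. For $\CC\subset\mathcal S$, let $\CC^n$ consist of its elements of size $n$. We write $\pat_I(\sigma)$ for the pattern formed by the entries of $\sigma$ with positions in $I$, and $\coc(\pi,\sigma)$ for the number of intervals $I$ with $\pat_I(\sigma)=\pi$. We put $\asc(\sigma)=\coc(12,\sigma)$. For a finitely supported $f:\mathcal S\to\R$ we put $\coc(f,\sigma)=\sum_\pi f(\pi)\coc(\pi,\sigma)$, and we identify a pattern with its indicator function.

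The family $\Av(B)$ consists of the permutations containing no pattern of $B$ as a subsequence, where underlined letters must occupy adjacent positions. Direct and skew sums are denoted by $\oplus$ and $\ominus$.

All our families are infinite and closed under deletion of the last entry. The \emph{generating tree} of $\CC$ has root $1$, and the parent of a permutation is obtained by this deletion. Random objects are in bold. For vectors, $|\cdot|$ is the maximum norm, and $X\lesssim Y$ means $X=O(Y)$.

\subsection{Main result}

\subsubsection{The assumptions}

Fix a strongly connected directed multigraph with a finite vertex set $\Sigma$ and countably many edges. We call its vertices \emph{states} and its edges \emph{moves}. Each move $a$ has a \emph{jump} $v(a)\in\Z^d$. A path $c$ has a length $\ell(c)$ and a total jump $v(c)$. We assume that the total jumps of closed paths generate the group $\Z^d$. The colored jumps of \cite{B21} correspond to $d=1$ and a single state.

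\begin{ass}\label{ass1}
Each permutation of $\CC$ has a label in $\Z^d\times\Sigma$, and there is a set $\LL\subset\Z^d\times\Sigma$ with the following property. The children of a permutation with label $(k,s)$ are indexed by the moves $a:s\to s'$ such that $(k+v(a),s')\in\LL$, and this pair is the label of the child.
\end{ass}

No regularity of $\LL$ is required. A permutation $\sigma\in\CC^n$ is encoded by a path $a_2\cdots a_n$, where $a_i$ creates the $i$-th entry. We denote by $(k_i,s_i)$ the label of its ancestor of size $i$.

\begin{ass}\label{ass2}
There is $u\in\R^d$ such that $u\cdot k$ is bounded below on $\LL$, and $\sum_ae^{u'\cdot v(a)}<\infty$ for all $u'$ near $u$.
\end{ass}

\begin{ass}\label{ass3}
For each $h\ge1$ there are a constant $c_h$ and a map $\Pat$ from paths of $h$ moves to $\mathcal S^h$ such that, for $\sigma\in\CC$ and $1\le i\le|\sigma|-h$,
\[\pat_{[i+1,i+h]}(\sigma)=\Pat(a_{i+1}\cdots a_{i+h})\]
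whenever $\LL$ contains all pairs $(k,s)$ with $|k-k_i|\le c_h\big(1+\sum_{j=1}^h|v(a_{i+j})|\big)$.
\end{ass}

\subsubsection{Comparing uniform permutations with a random walk}

Let $M(u)$ be the matrix with entries $M(u)_{ss'}=\sum_{a:s\to s'}e^{u\cdot v(a)}$. Let $\lambda=\lambda(u)$ be its Perron eigenvalue and $\eta$ a positive right eigenvector. The \emph{free chain} is the random sequence of moves which starts at $s_1$ and, from state $s$, takes the move $a:s\to s'$ with probability $\lambda^{-1}e^{u\cdot v(a)}\eta_{s'}/\eta_s$. Its stationary mean jump is $m=\nabla\log\lambda(u)$. For $\sigma\in\CC^n$,
\begin{equation}\label{eq:weight}
\P(\text{the free chain begins with the path of }\sigma)\asymp\lambda^{-n}e^{u\cdot k_n}.
\end{equation}
In particular $|\CC^n|\lesssim\lambda^n$. We set
\[H_n=\log n+\max\Big(0,\ \log\frac{\lambda^n}{|\CC^n|}\Big).\]

We call the family \emph{critical} if $m=0$ and $u\cdot k\ge c|k|-C$ on $\LL$, for some $c,C>0$. We say that the jumps are \emph{spread out} if no non-zero linear form is bounded in absolute value on them. In the applications $u$ minimizes $\lambda$, as is usual for walks in cones \cite{GR}, and no enumeration is needed to bound $H_n$.

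\begin{prop}\label{prop:cone}
Suppose that Assumptions \ref{ass1} and \ref{ass2} hold, that $m=0$, and that the jumps of the free chain have a non-singular asymptotic covariance matrix. The last condition holds if the jumps are spread out. Let $\mathcal K\neq\R^d$ be a convex cone, and call the distance from $k$ to $\R^d\setminus\mathcal K$ the \emph{depth} of $k$. If $\LL$ contains all pairs of sufficiently large depth, and the tree has labels of arbitrarily large depth, then $H_n=O(\log n)$.
\end{prop}

\subsubsection{Statements}

Let $f$ be supported on patterns of size at most $h$. For a path of $h$ moves, which we call a \emph{window}, put
\[g_f(a_1\cdots a_h)=\sum_{j=1}^hf\big(\Pat(a_j\cdots a_h)\big).\]
Let $(\bm Y_i)_{i\in\Z}$ be the stationary version of the free chain. We define
\begin{equation}\label{eq:constants}
\mu_f=\E\, g_f(\bm Y_1\cdots\bm Y_h),\qquad
\gamma_f^2=\min_{\kappa\in\R^d}\ \lim_{n\to\infty}\frac1n\Var\sum_{i=1}^n\big(g_f(\bm Y_{i-h+1}\cdots\bm Y_i)-\kappa\cdot v(\bm Y_i)\big).
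\end{equation}
Let $\kappa_f$ be the minimizer of least Euclidean norm. Then $\mu_f$ and $\kappa_f$ are linear in $f$, and $\gamma_f^2$ is a quadratic form. For $d=1$ and a single state, $\mu_\pi$ and $\gamma_\pi^2$ are the constants of \cite{B21}.

For a closed path $c$, let $g_f[c]$ be the sum of $g_f$ over the $\ell(c)$ windows that start in one period of $ccc\cdots$. Two more notions are needed only for the local limit theorem. A pattern $\pi$ is \emph{aperiodic} if the group generated by the vectors $(\ell(c),v(c),g_\pi[c])$ contains $(0,0,1)$. The family is \emph{label-determined} if $\pat_{[i+1,i+h]}(\sigma)$ is always a function of $k_i$ and $a_{i+1}\cdots a_{i+h}$.

\begin{thm}\label{thm:main}
Let $\CC$ satisfy Assumptions \ref{ass1}, \ref{ass2} and \ref{ass3}. Let $\bm\sigma_n$ be uniform in $\CC^n$, with label $(\bm k_n,\bm s_n)$. For a finitely supported $f$, put
\[
\bm\Xi_n(f)=\begin{cases}\coc(f,\bm\sigma_n)-n\mu_f&\text{if the family is critical,}\\
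\coc(f,\bm\sigma_n)-n\mu_f-\kappa_f\cdot(\bm k_n-nm)&\text{otherwise.}\end{cases}
\]
\begin{itemize}
\item[(a)] If $\gamma_f>0$, there is a constant $C$ such that for all $n\ge2$,
\begin{equation}\label{eq:BE}
\sup_{t\in\R}\Big|\P\big(\bm\Xi_n(f)\le t\gamma_f\sqrt n\big)-\P(\bm N\le t)\Big|\le C\,\frac{H_n}{\sqrt n}.
\end{equation}
\item[(b)] If $H_n=o(\sqrt n)$, the variables $\bm\Xi_n(f)/\sqrt n$ converge jointly in distribution to a centered Gaussian family, linear in $f$, with variances $\gamma_f^2$.
\item[(c)] If the family is critical and $H_n=O(\log n)$, all mixed moments converge too.
\item[(d)] If, in addition to the hypotheses of (c), the family is label-determined and $\pi$ is aperiodic, then $\gamma_\pi>0$ and
\[\sup_{j\in\Z}\big|\P(\coc(\pi,\bm\sigma_n)=j)-\mathfrak n_{n\gamma_\pi^2}(j-n\mu_\pi)\big|=O\Big(\frac{\log^2n}n\Big).\]
\end{itemize}
\end{thm}

The next result decides when the limit is degenerate.

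\begin{thm}\label{thm:var}
Under the same three assumptions, $\gamma_f=0$ if and only if every closed path $c$ satisfies
\begin{equation}\label{eq:cycle}
g_f[c]=\mu_f\ell(c)+\kappa_f\cdot\big(v(c)-m\ell(c)\big).
\end{equation}
If the jumps are spread out, \eqref{eq:cycle} forces $\kappa_f=0$. If moreover some move is a loop, then $\gamma_\pi>0$ if and only if $0<\mu_\pi<1$.
\end{thm}

These results contain the main theorem of \cite{B21}.

\begin{cor}\label{cor:one}
Let $\CC$ satisfy the three assumptions of \cite{B21}, or be one of the ten families treated there. Then $\CC$ satisfies our assumptions, it is critical, and $H_n=O(\log n)$. Hence parts (a), (b) and (c) of Theorem \ref{thm:main} apply. Moreover, $\gamma_\pi>0$ if and only if $|\pi|\ge2$ and $\mu_\pi>0$.
\end{cor}

Finally, parts (a) and (b) cannot be improved in general.

\begin{prop}\label{prop:sharp}
Let $\Delta_n=\log n$, or $\Delta_n=n^\alpha$ with $0<\alpha\le1/2$. There is a family satisfying the three assumptions, with $\gamma_{321}>0$, such that along a subsequence $H_n\asymp\Delta_n$ and the left-hand side of \eqref{eq:BE} for $f=321$ is of order $\Delta_n/\sqrt n$. In particular, the condition $H_n=O(\sqrt n)$ is not sufficient in (b).
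\end{prop}

\subsection{Open questions}

\begin{itemize}
\item The families of Proposition \ref{prop:sharp} are built for the purpose and are not critical. We do not determine whether the logarithms in Theorem \ref{thm:examples} are needed. Is $\E\coc(\pi,\bm\sigma_n)=n\mu_\pi+c_\pi\log n+O(1)$ for those families, and does centering at the exact mean give the rate $n^{-1/2}$?
\item Some trees, such as the one for separable permutations discussed in \cite{B21}, do not determine patterns locally. We do not treat them. Can Assumption \ref{ass3} be weakened to include them?
\end{itemize}

\section{Proof of the main result}

Section \ref{sec:walks} deals with walks only. Section \ref{sec:transfer} proves Theorem \ref{thm:main}. The remaining subsections prove Theorem \ref{thm:var} and Propositions \ref{prop:cone} and \ref{prop:sharp}.

\subsection{Results on walks under arbitrary constraints}\label{sec:walks}

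Let $P$ be a probability with full support on a countable set $\BB$, and write $E$ for its expectation. We are given maps $V=(\ell,v):\BB\to\Z_{\ge1}\times\Z^d$ and $W:\BB\to[1,\infty)$ such that $|V|\le W$ and $E[e^{\varepsilon W}]<\infty$ for some $\varepsilon>0$. Let $\Lambda$ be the group generated by $V(\BB)$. We regard $(x,b)\in\Lambda\times\BB$ as an edge from $x$ to $x+V(b)$.

Each edge is declared open or closed. Fix a finite set $\BB_0\subset\BB$. A vertex $x$ is a \emph{defect} if $(x,b)$ is closed for some $b\in\BB_0$. An edge $(x,b)$ is \emph{exposed} if there is a defect within distance $W(b)$ of $x$. We assume that every closed edge is exposed.

The weight $P(w)$ of a path $w$ with steps $b_1,\dots,b_j$ is $\prod_iP(b_i)$. Let $Z(x,y)$ be the total weight of the open paths from $x$ to $y$. It is at most $1$, because $\ell\geq1$. Fix $z\in\Lambda$ with first coordinate $N\ge1$ and $Z(0,z)>0$. Let $Q$ be the probability on open paths from $0$ to $z$ which is proportional to the weight, and put
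\[K=1-\log Z(0,z).\]
\emph{In this subsection, implied constants depend neither on $z$ nor on the set of open edges.} We write $\|\cdot\|$ for the norm of $\ell^2(\Lambda)$, and $(S_y\phi)(x)=\phi(x+y)$.

\subsubsection{Conditioned walks rarely come close to the defects}

\begin{lem}\label{lem:entropy}
Let $Q'$ be any probability on open paths from $0$ to $z$, and put $K'=1+\sum_wQ'(w)\log(Q'(w)/P(w))$. Let $\rho(x)$ be the $Q'$-probability of visiting $x$, and $\nu(x,b)$ that of using the edge $(x,b)$. Put $r=\sqrt\rho$ and $\rho(A)=\sum_{x\in A}\rho(x)$.
\begin{itemize}
\item[(i)] The sums $\sum_{x,b}\big(\sqrt{\nu(x,b)}-\sqrt{P(b)}\,r(x)\big)^2$ and $\sum_{x,b}\big(\sqrt{\nu(x,b)}-\sqrt{P(b)}\,r(x+V(b))\big)^2$ are at most $K'$.
\item[(ii)] For $y\in\Lambda$ and $A\subset\Lambda$, we have $\|S_yr-r\|\lesssim|y|\sqrt{K'}$ and $\rho(A+y)\lesssim\rho(A)+|y|^2K'$.
\item[(iii)] If sets $A_b\subset\Lambda$ satisfy $\rho(A_b)\lesssim W(b)^{d+3}K'$, then $\sum_bW(b)\sum_{x\in A_b}\nu(x,b)\lesssim K'$.
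\item[(iv)] The sets $\{x:(x,b)\text{ is exposed}\}$ satisfy the hypothesis of (iii).
\end{itemize}
\end{lem}

\begin{proof}
We may assume $K'<\infty$. A path visits each vertex at most once, so $\sum_b\nu(x,b)=\rho(x)$ for $x\ne z$. For $w$ in the support of $Q'$, let $\widehat Q(w)$ be the product of $\nu(x,b)/\rho(x)$ over the edges of $w$. These numbers sum to at most $1$, so Jensen's inequality gives $\sum_wQ'(w)\log(\widehat Q(w)/P(w))\le K'-1$. With $\psi(t)=t\log t-t+1\ge0$, this reads
\begin{equation}\label{eq:entropy}
\sum_{x:\rho(x)>0}\ \sum_b\rho(x)P(b)\,\psi\Big(\frac{\nu(x,b)}{\rho(x)P(b)}\Big)\le K',
\end{equation}
where $x=z$ contributes $1$. Reading the paths backwards gives the same bound with $\rho(x+V(b))$ in place of $\rho(x)$. Since $\psi(t)\ge(\sqrt t-1)^2$, we obtain (i).

By (i), $\|S_{V(b)}r-r\|^2\le4K'/P(b)$. Finitely many vectors $V(b)$ generate $\Lambda$, and every $y\in\Lambda$ is a signed sum of $O(|y|)$ of them. This proves the first bound in (ii), and the second follows from it.

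For (iii), apply Young's inequality $st\le\psi(t)+e^s$ with $s=\varepsilon W(b)/2$. By \eqref{eq:entropy},
\[\frac\varepsilon2\sum_bW(b)\sum_{x\in A_b}\nu(x,b)\le K'+\sum_bP(b)e^{\varepsilon W(b)/2}\rho(A_b)\lesssim K'.\]

Finally, $\nu$ vanishes on closed edges. By (i), the set of defects has $\rho$-mass at most $K'/\min_{\BB_0}P$. Summing (ii) over the $O(W(b)^{d+1})$ vectors with $|y|\le W(b)$ gives (iv).
\end{proof}

\begin{cor}\label{cor:R}
Let $\bm R$ be the sum of $W(b)$ over the exposed edges $(x,b)$ of a path with law $Q$. Then $\E_Q\bm R\lesssim K$, and $Q(\bm R\ge t)\le e^{K-t/C}$ for some constant $C$.
\end{cor}

\begin{proof}
Parts (iii) and (iv) give $\E_{Q'}\bm R\le CK'$ for every $Q'$. Apply this to $Q'=Q$, where $K'=K$, and to $Q'=Q(\,\cdot\mid\bm R\ge t)$, where $K'=K-\log Q(\bm R\ge t)$.
\end{proof}

\subsubsection{A Berry--Esseen bound for sums along conditioned walks}

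Fix $D:\BB\to\R$ such that
\begin{equation}\label{eq:D}
|D|\le W,\qquad E[D]=0,\qquad E[DV]\in\R\,E[V],
\end{equation}
and put $\gamma^2=E[D^2]/E[\ell]$. Give each edge a reward $D(x,b)\in[-W(b),W(b)]$, which equals $D(b)$ unless the edge is exposed. Let $\bm T$ be the total reward of a path with law $Q$. Implied constants may depend on $D$, but not on the rewards of the exposed edges.

A \emph{relation of value $\delta$} is a finitely supported family of integers $(n_b)$ such that $\sum n_bV(b)=0$ and $\sum n_bD(b)=\delta$.

\begin{prop}\label{prop:walk}
If $\gamma>0$, then
\[\sup_t\big|Q(\bm T\le t\gamma\sqrt N)-\P(\bm N\le t)\big|\lesssim K/\sqrt N.\]
If moreover there is a relation of value $1$, and $\bm T$ takes its values in a coset of $\Z$, then $|Q(\bm T=t)-\mathfrak n_{N\gamma^2}(t)|\lesssim K\log(2N)/N$ for all $t$ in this coset.
\end{prop}

\begin{proof}
There is a relation of some value $\delta>0$. Otherwise $D=L\circ V$ for a linear form $L$, and $E[D^2]=L(E[DV])$ would be a multiple of $L(E[V])=E[D]=0$. Put $\theta_0=\pi/\delta$ and $\Phi(\theta)=\E_Qe^{\ii\theta\bm T}$. We shall prove that
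\begin{equation}\label{eq:ode}
\Phi'(\theta)=-N\gamma^2\theta\,\Phi(\theta)+O(K),\qquad0<|\theta|\le\theta_0.
\end{equation}
Fix such a $\theta$; all bounds below are uniform in it. Let $\rho,\nu,r$ be as in Lemma \ref{lem:entropy}, for $Q'=Q$.

\medskip\noindent\emph{Step 1: the past and the future of a vertex.}
Given that the path visits $x$, its parts before and after $x$ are independent. Let $F(x)$ and $G(x)$ be the characteristic functions, at $\theta$, of their rewards. Set both to $0$ if $\rho(x)=0$. Put $\tF=rF$ and $\tG=rG$, so that $|\tF|,|\tG|\le r$. We claim that
\begin{equation}\label{eq:grad}
\|\tF\|+\|\tG\|\lesssim\frac{\sqrt K}{|\theta|},\qquad\|S_y\tF-\tF\|+\|S_y\tG-\tG\|\lesssim|y|\sqrt K\quad(y\in\Lambda).
\end{equation}
Reveal the edges of the path one at a time. The conditional expectations of $e^{\ii\theta\bm T}$ form a martingale bounded by $1$. Its increments are orthogonal, so
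\[\sum_{x,b}\nu(x,b)\big|e^{\ii\theta D(x,b)}G(x+V(b))-G(x)\big|^2\le1.\]
By Corollary \ref{cor:R}, this sum is $O(K)$ when $D(x,b)$ is replaced by $D(b)$. Put $U_b=e^{\ii\theta D(b)}S_{V(b)}$. The two bounds of Lemma \ref{lem:entropy}(i) now give
\[\|U_b\tG-\tG\|^2\lesssim K/P(b).\]
The operators $U_b$ are unitary and commute, and our relation gives $\prod_bU_b^{n_b}=e^{\ii\theta\delta}\,\mathrm{Id}$. Hence $|e^{\ii\theta\delta}-1|\,\|\tG\|\lesssim\sqrt K$, which is the bound on $\|\tG\|$. For $b$ in a fixed finite set whose image generates $\Lambda$, it follows that
\[\|S_{V(b)}\tG-\tG\|\le\|U_b\tG-\tG\|+|\theta D(b)|\,\|\tG\|\lesssim\sqrt K.\]
The triangle inequality extends this to all $y$. Revealing the edges backwards gives the same bounds for $\tF$.

\medskip\noindent\emph{Step 2: a symmetric formula for $\nu$.}
Put $\chi(x)=\frac12\log(Z(x,z)/Z(0,x))$ if $\rho(x)>0$, and $\chi(x)=0$ otherwise. We have $\rho(x)=Z(0,x)Z(x,z)/Z(0,z)$. Hence, for an open edge $(x,b)$ with $y=V(b)$,
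\begin{equation}\label{eq:nu}
\nu(x,b)=\frac{Z(0,x)P(b)Z(x+y,z)}{Z(0,z)}=P(b)\,r(x)\,r(x+y)\,e^{\chi(x+y)-\chi(x)}.
\end{equation}
Both sides vanish if $r(x)r(x+y)=0$. Let $\omega_y$ be the function $S_y\chi-\chi$ truncated to $[-1,1]$. For all $y,y'\in\Lambda$ we have, pointwise,
\begin{equation}\label{eq:cocycle}
|\omega_{y+y'}|\le|\omega_y|+|S_y\omega_{y'}|,\qquad
\omega_{y+y'}=\omega_y+S_y\omega_{y'}+O\big(\omega_y^2+(S_y\omega_{y'})^2\big).
\end{equation}
Indeed, the error in the second formula is bounded, and it vanishes when both terms are at most $1/2$ in absolute value. We claim that
\begin{equation}\label{eq:omega}
\|r\omega_y\|\lesssim|y|\sqrt K.
\end{equation}
First let $y=V(b)$, with $b$ in our finite generating set. Then
\[r(x)|\omega_y(x)|\lesssim\big|\sqrt{\nu(x,b)/P(b)}-r(x)\big|+|r(x+y)-r(x)|.\]
This is trivial if one of the two terms on the right is at least $r(x)/2$. Otherwise the edge is open, and the bound follows by taking logarithms in \eqref{eq:nu}. So Lemma \ref{lem:entropy} gives \eqref{eq:omega} for these $y$. Next, for all $y,y'$,
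\begin{equation}\label{eq:shift}
\|rS_y\omega_{y'}\|=\|(S_{-y}r)\omega_{y'}\|\le\|r\omega_{y'}\|+O(|y|\sqrt K).
\end{equation}
Since $\omega_{-y}=-S_{-y}\omega_y$, the bound \eqref{eq:omega} also holds for the negatives of the generators. The general case follows from \eqref{eq:cocycle} and \eqref{eq:shift}, by adding one generator at a time.

\medskip\noindent\emph{Step 3: an almost affine function.}
With sums taken over $\Lambda$, define
\[J(y)=\sum\tF\,(S_y\tG)\,e^{\omega_y},\qquad\alpha=\sum\tF\tG,\qquad L(y)=\sum\tF\,(S_y\tG-\tG)+\sum\tF\tG\,\omega_y.\]
We use the Cauchy--Schwarz inequality repeatedly, together with \eqref{eq:grad}, \eqref{eq:omega} and \eqref{eq:shift}. First, $|\alpha|\lesssim K/\theta^2$ and $|L(y)|\lesssim|y|K/|\theta|$. Second,
\[J(y)-\alpha-L(y)=\sum\tF\,(S_y\tG-\tG)(e^{\omega_y}-1)+\sum\tF\tG\,(e^{\omega_y}-1-\omega_y)=O(|y|^2K).\]
Third, summation by parts and \eqref{eq:cocycle} give
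\begin{align*}
L(y+y')-L(y)-L(y')={}&\sum(S_{-y}\tF-\tF)(S_{y'}\tG-\tG)+\sum\big(S_{-y}(\tF\tG)-\tF\tG\big)\omega_{y'}\\
&+O\big(\|r\omega_y\|^2+\|rS_y\omega_{y'}\|^2\big).
\end{align*}
Here $|S_{-y}(\tF\tG)-\tF\tG|\le|S_{-y}\tF-\tF|\,S_{-y}r+|S_{-y}\tG-\tG|\,r$. So the right-hand side is $O((|y|+|y'|)^2K)$.

Let $\beta$ be the complex-valued linear form on the real span of $\Lambda$ which agrees with $L$ on a fixed $\Z$-basis of $\Lambda$. Starting from $L(0)=0$ and adding or subtracting one basis vector at a time, we obtain
\begin{equation}\label{eq:affine}
J(y)=\alpha+\beta(y)+O(|y|^3K),\qquad|\alpha|\lesssim K/\theta^2,\qquad|\beta(y)|\lesssim|y|K/|\theta|.
\end{equation}

\medskip\noindent\emph{Step 4: the differential equation.}
For $\phi:\BB\to\R$ with $|\phi|\le W$, let $I(\phi)=\E_Q[e^{\ii\theta\bm T}\sum_j\phi(\bm b_j)]$, where the $\bm b_j$ are the steps of the path. Then
\[I(\phi)=\sum_{x,b}\phi(b)\,e^{\ii\theta D(x,b)}\,\nu(x,b)\,F(x)\,G(x+V(b)).\]
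Let $A_b$ be the set of $x$ such that $(x,b)$ is exposed or $|\omega_{V(b)}(x)|=1$. By Lemma \ref{lem:entropy}(iv) and \eqref{eq:omega}, $\rho(A_b)\lesssim W(b)^{d+3}K$. By \eqref{eq:nu}, the terms with $x\notin A_b$ are the same in $I(\phi)$ and in $E[\phi\,e^{\ii\theta D}J(V)]$. The other terms contribute $O(K)$ to the first sum, by Lemma \ref{lem:entropy}(iii). They contribute
\[O\Big(\sum_bP(b)W(b)\big(\rho(A_b)+\rho(A_b+V(b))\big)\Big)=O(K)\]
to the second, by Lemma \ref{lem:entropy}(ii). We insert \eqref{eq:affine} and expand $e^{\ii\theta D}$. This gives
\begin{equation}\label{eq:I}
I(\phi)=\alpha E[\phi]+\ii\theta\alpha E[\phi D]+\beta(E[\phi V])+O(K).
\end{equation}
We apply this formula three times.
\begin{itemize}
\item Take $\phi=1$. A path has one more vertex than it has edges, so $I(1)=\alpha-\Phi(\theta)$. Since $E[D]=0$, we get $\beta(E[V])=O(K)$. By \eqref{eq:D}, also $\beta(E[DV])=O(K)$.
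\item Take $\phi=D$. By Corollary \ref{cor:R}, $\Phi'(\theta)=\ii I(D)+O(K)=-\theta\alpha E[D^2]+O(K)$.
\item Take $\phi=\ell$. Then $N\Phi(\theta)=I(\ell)=\alpha E[\ell]+O(K/|\theta|)$.
\end{itemize}
Eliminating $\alpha$ proves \eqref{eq:ode}.

\medskip\noindent\emph{Step 5: Fourier inversion.}
Integrating \eqref{eq:ode} from $\Phi(0)=1$, we find
\[\big|\Phi(\theta)-e^{-N\gamma^2\theta^2/2}\big|\lesssim K\int_0^{|\theta|}e^{-N\gamma^2(\theta^2-t^2)/2}\,dt\lesssim K\min\Big(|\theta|,\frac1{N|\theta|}\Big).\]
By Esseen's smoothing inequality \cite[Section XVI.3]{Fe}, the supremum in the statement is at most a constant times
\[\int_{-\theta_0}^{\theta_0}\frac{|\Phi(\theta)-e^{-N\gamma^2\theta^2/2}|}{|\theta|}\,d\theta+\frac1{\theta_0\gamma\sqrt N}\lesssim\frac K{\sqrt N}.\]
For the second statement take $\delta=1$, so that $\theta_0=\pi$. We have $Q(\bm T=t)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\ii\theta t}\Phi(\theta)\,d\theta$. Replacing $\Phi$ by the Gaussian characteristic function costs $O(K\log(2N)/N)$. Extending the integral to $\R$ then costs $O(1/N)$.
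\end{proof}

\subsection{Proof of the limit theorems for permutations}\label{sec:transfer}

\subsubsection{Cutting the free chain into blocks}\label{sec:blocks}

Fix $f$, supported on sizes at most $h$, and a window $\xi$. A \emph{block} is a non-empty path $b$ such that $\xi b$ is a path in which $\xi$ occurs exactly twice, at the beginning and at the end. The two occurrences may overlap. Let $\BB$ be the set of blocks. If we cut the free chain after each occurrence of $\xi$, we obtain an initial piece followed by independent blocks with law
\[P(b)=\lambda^{-\ell(b)}e^{u\cdot v(b)}.\]

The \emph{size} of a path is its length plus the sum of the norms of its jumps. The waiting time for $\xi$ has an exponential tail from every state. By Assumption \ref{ass2}, the conditional expectation of $e^{\varepsilon|v|}$ for the next move tends to $1$ as $\varepsilon\to0$, uniformly in the state. Splitting according to the length and using the Cauchy--Schwarz inequality, we see that the sizes of the initial piece and of a block have an exponential moment.

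Let $g(b)$ be the sum of $g_f$ over the windows of $\xi b$ that end in $b$. A block is a closed path, and $g(b)=g_f[b]$ because a long repetition of $b$ ends with $\xi$. Put
\[V(b)=(\ell(b),v(b)),\qquad D(b)=g(b)-\mu_f\ell(b)-\kappa_f\cdot(v(b)-m\ell(b)),\qquad W(b)=C_0\size(b),\]
where $C_0$ is a large constant. The usual regenerative formulas give $E[g]=\mu_fE[\ell]$ and $E[v]=mE[\ell]$. They also show that the limit in \eqref{eq:constants} equals
\[E\big[(g-\mu_f\ell-\kappa\cdot(v-m\ell))^2\big]/E[\ell].\]
(They follow from Wald's identities, since the incomplete blocks at the two ends are $O(\log n)$ in $L^2$.) Thus $\gamma_f^2=E[D^2]/E[\ell]$. The minimality of $\kappa_f$ gives $E[D(v-m\ell)]=0$, so $E[DV]=E[D\ell]\,(1,m)$ is a multiple of $E[V]$. Hence \eqref{eq:D} holds.

We shall use the following fact several times:
\begin{equation}\label{eq:group}
\text{the vectors }(\ell(c),v(c),g_f[c])\text{ of closed paths lie in the group generated by those of blocks.}
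\end{equation}
To see it, join $\xi$ to the start of $c$, follow $c$ either $h$ or $h+1$ times, and return to $\xi$ by a fixed path. Both results are concatenations of blocks, and their totals differ by the vector of $c$.

\subsubsection{Conditioning on the two ends}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n$ is large and $H_n\le\sqrt n$. By \eqref{eq:weight}, for every $\mathcal E\subset\CC^n$,
\begin{equation}\label{eq:dom}
\P(\bm\sigma_n\in\mathcal E)\lesssim e^{H_n}\,\P(\text{the free chain begins with the path of an element of }\mathcal E).
\end{equation}
If $\xi$ occurs in the path of a permutation, we cut this path after the first and after the last occurrence. We obtain a prefix, a concatenation of blocks, and a suffix. The \emph{boundary data} are the prefix, the suffix and $k_n$.

\medskip\noindent\emph{The conditional law.}
Fix the boundary data, and let $(k^\circ,s^\circ)$ be the label after the prefix. A vertex $x=(t,y)\in\Lambda$ stands for the pair $(k^\circ+y,s^\circ)$. We declare $(x,b)$ open if all the pairs reached by following $b$ from there belong to $\LL$. The permutations with the given data correspond to the open paths from $0$ to a vertex $z$ determined by the data. All these paths have the same weight, so the conditional law of the blocks is $Q$.

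For each state $s$ choose a block $b_s$ that reaches $s$, and let $\BB_0$ consist of these blocks. We claim that if $(k,s)\notin\LL$, then there is a defect within distance $O(1+|k-k^\circ-y|)$ of $x=(t,y)$. Indeed, by \eqref{eq:group} the projection $\Lambda\to\Z^d$ is onto, so it has a linear section. We can therefore move $x$ by a vector of that order to a vertex from which $b_s$ passes through $(k,s)$. This vertex is a defect.

For $C_0$ large, the claim has two consequences. First, every closed edge is exposed. Second, if $(x,b)$ is not exposed, the condition of Assumption \ref{ass3} holds for all factors of $\xi b$ of length at most $h$ that end in $b$. So Section \ref{sec:walks} applies, with constants that do not depend on the data.

\medskip\noindent\emph{Good data.}
Fix $A\ge1$. With probability $1-O(n^{-A})$, the following properties hold, with implied constants depending on $A$.
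\begin{enumerate}
\item The window $\xi$ occurs, and the prefix and the suffix have size $O(H_n)$.
\item We have $|\bm k_n|=O(n)$. In the critical case, $|\bm k_n|=O(H_n)$.
\item We have $K=O(H_n)$.
\end{enumerate}
For the free chain, the initial piece and the first $n$ blocks all have size at most $t$, except with probability $O(ne^{-\varepsilon t})$. Also, the first $n$ moves have total size $O(n)$, except with probability $e^{-n}$. By \eqref{eq:dom} and $H_n\ge\log n$, this gives item 1 and the first part of item 2. In the critical case, \eqref{eq:weight} shows that $O(\lambda^ne^{-ct})$ permutations have $|k_n|\ge t$. This gives the second part.

For item 3, by \eqref{eq:dom} the probability of given data is at most a constant times
\[e^{H_n}\,p(\text{prefix})\,Z(0,z)\,p(\text{suffix}),\]
where $p$ denotes the product of the transition probabilities of the free chain. The factors $p(\text{prefix})$ sum to at most $1$, and the factors $p(\text{suffix})$ to at most $n$. Item 2 leaves $O(n^d)$ values of $k_n$. So the data satisfying item 2 and $Z(0,z)\le e^{-(A+d+2)H_n}$ have total probability $O(n^{-A})$.

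\medskip\noindent\emph{Parts (a) and (b).}
Take $D(x,b)=D(b)$ on all edges. For good data we have $N=n-O(H_n)$ and
\[\bm\Xi_n(f)=\bm T+O(H_n+\bm R).\]
By Corollary \ref{cor:R}, $\bm R=O(H_n)$ with conditional probability at least $1-n^{-A}$. If $\gamma_f>0$, Proposition \ref{prop:walk} gives \eqref{eq:BE}. Indeed, shifting a Gaussian variable of variance $N\gamma_f^2$ by $O(H_n)$ and replacing $N$ by $n$ changes its distribution function by $O(H_n/\sqrt n)$. If $\gamma_f=0$, then $D=0$, so $\bm\Xi_n(f)=O(H_n)$ with probability $1-O(n^{-A})$. Part (b) follows from these two cases by the Cram\'er--Wold device.

\medskip\noindent\emph{Part (c).}
Let $\bm D_1,\bm D_2,\dots$ be independent copies of $D$ under $P$. For good data, Bernstein's inequality gives
\[Q(|\bm T|>\sqrt n\log n)\le e^K\sum_{j\le n}\P\big(|\bm D_1+\dots+\bm D_j|>\sqrt n\log n\big)\le2ne^{K-c\log^2n}.\]
We always have $|\bm\Xi_n(f)|=O(n)$, and $A$ is arbitrary. So the event $|\bm\Xi_n(f)|>2\sqrt n\log n$ contributes $o(1)$ to every moment. If $\gamma_f>0$, integrating \eqref{eq:BE} over the remaining range shows that the moments of $\bm\Xi_n(f)/\sqrt n$ converge. If $\gamma_f=0$, they tend to $0$ by the bound in the previous paragraph. Mixed moments follow by polarization.

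\medskip\noindent\emph{Part (d).}
Now define $D(x,b)$ by the same formula as $D(b)$, but with the true patterns, which are functions of the labels and the moves. For a label and a window that occur in no permutation of $\CC$, keep using $\Pat$. Then $D(x,b)=D(b)$ on the edges that are not exposed. The difference $\coc(\pi,\bm\sigma_n)-n\mu_\pi-\bm T$ is a function of the boundary data, and it is $O(\log n)$ for good data. In particular, $\bm T$ takes its values in a coset of $\Z$.

By aperiodicity and \eqref{eq:group}, there is a relation of value $1$. Hence $\gamma_\pi>0$, and the second part of Proposition \ref{prop:walk} applies. The shift by $O(\log n)$ and the replacement of $N$ by $n$ change the Gaussian density by $O(\log n/n)$. Averaging over the data completes the proof.
\end{proof}

\subsection{Positivity of the variance}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Section \ref{sec:blocks}, $\gamma_f=0$ if and only if $D=0$, that is, if and only if \eqref{eq:cycle} holds for all blocks. By \eqref{eq:group}, it then holds for all closed paths.

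Fix one path between each ordered pair of states, and use these paths to complete every move $a$ to a closed path. These closed paths have bounded length, and $g_f$ is bounded. So \eqref{eq:cycle} implies that $\kappa_f\cdot v(a)$ is bounded. If the jumps are spread out, $\kappa_f=0$.

In that case, if $\gamma_\pi=0$ and $c$ is a loop, then $\mu_\pi=g_\pi[c]\in\{0,1\}$. Conversely, if $\mu_\pi\in\{0,1\}$, then $g_\pi$ is constant and $\gamma_\pi=0$.
\end{proof}

\subsection{The cost of staying in a cone}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
If $\kappa\cdot v$ has asymptotic variance $0$, the preceding argument shows that it is bounded on the moves. So spread out jumps have a non-singular covariance matrix.

Choose $e\in\mathcal K$ of depth $1$. By Donsker's theorem applied to the blocks, the rescaled sums of jumps of the free chain converge, from any state, to a non-degenerate Brownian motion. Wiener measure has full support. By compactness, there are $c,L_*>0$ with the following property. For $L\ge L_*$, an integer $t\in[L^2,8L^2]$ and $|y|\le(|e|+1)L$, with probability at least $c$ the sum of the first $i$ jumps is within $L/10$ of $iy/t$ for all $i\le t$.

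Fix a large integer $L$, and a permutation in $\CC$ of some size $n_0$ whose label $k^*$ has depth at least $L$. Put $L_j=2^jL$ and $z_j=k^*+(L_j-L)e$. Depth is concave and homogeneous on $\mathcal K$, so $z_j$ has depth at least $L_j$. Choose $J$ with $2L_J^2\le n-n_0<8L_J^2$.

We let the chain follow the fixed permutation. We then steer it along segments to $z_1,\dots,z_J$, keep it near $z_J$, and steer it back to $z_{J-1},\dots,z_0$. Each passage between $z_j$ and $z_{j+1}$ uses the above property at scale $L_j$ and takes $L_j^2$ steps. The stay near $z_J$ uses it at scale $L_J$ and takes the remaining time, which lies in $[L_J^2,8L_J^2]$. During a stage at scale $L_j$ the depth is at least $L_j-L_j/5-L_j/10\geq L/2$, so all labels are in $\LL$.

There are $O(\log n)$ stages. Hence, with probability at least $n^{-C}$, the chain begins with the path of a permutation in $\CC^n$ such that $|k_n-k^*|\le L$. By \eqref{eq:weight}, each such path has probability $O(\lambda^{-n})$. Thus $|\CC^n|\gtrsim\lambda^nn^{-C}$.
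\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We take one state and two moves. The first appends a new maximum and has jump $(1,1)$. The second appends a new minimum and has jump $(1,0)$. The label of $\sigma$ is $(|\sigma|,\asc(\sigma))$. Given integers $0\leq b_i\le2^i$, let $\LL$ consist of the pairs $(t,j)$ such that $j$ is even whenever $t\in\bigcup_{i\ge1}[4^i,4^i+b_i]$. The three assumptions hold with $u=0$ and $\lambda=2$.

Let $n=2\cdot4^I$ and $X=b_1+\dots+b_I$. Write $\bm\epsilon_t=1$ or $-1$ according to whether the $t$-th entry is a new maximum or a new minimum. The signs at the times in $(4^i,4^i+b_i]$ equal $-1$. The signs at the times $4^i$ are determined by the earlier ones. All other signs are independent and uniform. So $|\CC^n|=2^{n-1-X-I}$ and $H_n\asymp X+\log n$.

The indicator of an occurrence of $321$ ending at $t\geq3$ is $(1-\bm\epsilon_{t-1})(1-\bm\epsilon_t)/4$. It follows that $\mu_{321}=1/4$, $\kappa_{321}=(0,-1)$ and $\gamma_{321}^2=1/16$. Moreover,
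\[4\,\bm\Xi_n(321)=\sum_{t=3}^n\bm\epsilon_{t-1}\bm\epsilon_t+O(1)=X+\bm S+O(I),\]
where $\bm S$ is a sum of $n-X-O(I)$ independent uniform signs, and the implied constants are absolute.

Take $b_i=\lfloor4^{\alpha i}\rfloor$ if $\Delta_n=n^\alpha$. Take $b_i=\min(2^i,C_1)$, with $C_1$ a large integer, if $\Delta_n=\log n$. Then $X\asymp H_n\asymp\Delta_n$. For large $n$, the de Moivre--Laplace theorem gives
\[\P(\bm\Xi_n(321)\le0)\le\P(\bm S\le-X/2)\le\frac12-\frac{cX}{\sqrt n}.\qedhere\]
\end{proof}

\section{Families of permutations covered by the main result}

Section \ref{sec:one} proves Corollary \ref{cor:one}. Sections \ref{sec:mono} and \ref{sec:baxter} check the hypotheses of Proposition \ref{prop:cone} and of Theorems \ref{thm:main} and \ref{thm:var} for the families (M) and (B). They also compute the means and the rank, and so they prove Theorem \ref{thm:examples}.

\subsection{Families with one-dimensional labels}\label{sec:one}

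We first recall the assumptions of \cite{B21}, after a translation of the labels. The root has label $-1$ and all other labels are non-negative. There is a centered law $(\alpha_y)_{y\le1}$ with finite variance, and a jump $y$ receives one of $c_y$ colors uniformly at random. For every $n$, the path of $\bm\sigma_n$ is distributed as the first $n-1$ steps of this colored walk, conditioned to be non-negative after each of its first $n$ steps and to be at $0$ after the $n$-th. Finally, a pattern of size $h$ is determined by the corresponding colored jumps when the corresponding labels exceed a constant depending on $h$.

The first step must be $+1$, so $\alpha_1>0$, and by centering some negative jump is possible. Every non-negative path of positive probability can therefore be continued to $0$, and so it encodes an element of $\CC$. This gives Assumption \ref{ass1}, with one state and $\LL=\Z_{\ge0}$. Assumption \ref{ass3} is immediate.

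Put $w_y=\alpha_y/c_y$. A path with jumps $y_1,\dots,y_{n-1}$ that ends at $j$ has conditional probability proportional to $w_{y_1}\cdots w_{y_{n-1}}\alpha_{-j}$. By uniformity, $\alpha_{-j}>0$ for all $j\ge0$. Comparing two paths that differ only in their last jump gives
\[w_1\,\alpha_{-(j+1-y)}=w_y\,\alpha_{-j}\qquad(j\ge0,\ y\le0).\]
The case $y=0$ shows that $\alpha_{-j}=\alpha_0e^{-uj}$ for some $u$, and $u>0$ by summability. It follows that $w_y=w_1e^{u(y-1)}$ for all $y$. So Assumption \ref{ass2} holds, the free chain is the walk of \cite{B21}, and the family is critical.

Four of the ten families in \cite{B21} are handled there with a slightly modified encoding. Their succession rules satisfy Assumption \ref{ass1} directly, with $\LL$ a half-line. The set of jumps is $\Z_{\le1}$, or $\Z_{\le1}\setminus\{0\}$, or the set of odd integers at most $1$. In each case $\lambda(u)$ is finite on $(0,\infty)$ and tends to infinity at both ends, so its minimizer makes the family critical. For Assumption \ref{ass3} in these four cases we rely on \cite[Section 3]{B21}.

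In all cases the jumps are spread out and include $+1$ and $-1$. So Proposition \ref{prop:cone} and Theorem \ref{thm:var} apply. It remains to exclude $\mu_\pi=1$ for $|\pi|\ge2$. If it held, $\Pat$ would be constant on paths of $|\pi|$ moves. Start from a fixed permutation with a large label, and append $j$ pairs of jumps, each equal to $(+1,+1)$ or $(+1,-1)$. In each of these $2^j$ extensions the new entries would form a monotone sequence, as one sees by appending $|\pi|$ further jumps $+1$. But a fixed permutation has only polynomially many monotone extensions by $2j$ entries. This contradiction proves Corollary \ref{cor:one}.

\subsection{Permutations avoiding a monotone pattern}\label{sec:mono}

Let $\CC=\Av(12\cdots(q+1))$. We use the generating tree of Guibert, as presented by Bousquet-M\'elou \cite{BM11}, transposed so that it grows on the right.

\subsubsection*{The succession rule}

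For $\sigma\in\CC^n$ and $1\le j\le q$, let $t_j$ be the smallest value at which an increasing subsequence of length $j$ ends. Put $t_j=n+1$ if there is none. Thus $t_1=1$. The \emph{type} of an entry is the length of the longest increasing subsequence ending at it. We take $k=\sum_{j=2}^q(t_j-t_{j-1})e_j$, where $e_2,\dots,e_q$ is the standard basis of $\Z^{q-1}$. The state is the type of the last entry. We also put $e_{q+1}=0$.

A final entry of value $p$ can be appended if and only if $p\le t_q$. If $p=1$, it has type $1$ and the jump is $e_2$. Otherwise $p=t_j-r$, with $j\ge2$ and $0\le r<t_j-t_{j-1}$. The new entry then has type $j$. The number $t_j$ becomes $p$, the numbers $t_i$ with $i<j$ do not change, and those with $i>j$ increase by one. So the jump is
\[-re_j+(r+1)e_{j+1}.\]
We allow these moves, for all $r\geq0$, from every state. Then Assumption \ref{ass1} holds, with $\LL$ the set of pairs $(k,j)$ such that $k\in\Z_{\ge0}^{q-1}$ and, if $j\ge2$, the coordinate of $k$ along $e_j$ is positive. The moves with $r=0$ produce labels of arbitrarily large depth in the orthant. The vectors $e_{j+1}-e_j$, $2\le j\le q$, form a basis of $\Z^{q-1}$, so the jumps are spread out.

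Put $z_j=e^{-u\cdot e_j}$ for $2\le j\le q+1$, and $z_1=0$. If $z_1<\dots<z_{q+1}=1$, the moves of type $j$ from any given state have total weight $1/(z_{j+1}-z_j)$. Hence $\lambda(u)=\sum_{j=1}^q1/(z_{j+1}-z_j)$, which is minimal at $z_j=(j-1)/q$. The corresponding $u$ has positive coordinates. So Assumption \ref{ass2} holds, the family is critical, and $H_n=O(\log n)$. The types in the free chain are independent and uniform on $\{1,\dots,q\}$.

\subsubsection*{The patterns}

Consider $h$ consecutive moves, and let $J$ be the sum of the norms of their jumps. During these moves each $t_j$ changes by at most $h+J$. An entry of type $j$ equals $t_j$ just after it is created, and it then increases by at most $h$. So it ends within $2h+J$ of the initial value of $t_j$. If all coordinates of the initial label exceed $4h+2J$, new entries of different types are therefore ordered by type. Entries of equal type always form a decreasing sequence. This proves Assumption \ref{ass3}: the map $\Pat$ orders the positions by type and breaks ties decreasingly.

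A word of types has pattern $\pi$ exactly when its letters, read at the positions $\pi^{-1}(1),\dots,\pi^{-1}(h)$, increase weakly, and strictly at each ascent of $\pi^{-1}$. There are $\binom{q+h-1-\asc(\pi^{-1})}h$ such words. This gives $\mu_\pi$. For $h\ge2$ at least two patterns occur, so $\mu_\pi<1$, and Theorem \ref{thm:var} gives item 2 of Theorem \ref{thm:examples}.

The value of an entry at its creation is a function of the label and the move. These values determine the pattern of consecutive entries. So the family is label-determined.

\subsubsection*{Aperiodicity}

Let $q\ge3$, $|\pi|=h\ge2$ and $\mu_\pi>0$. Changing $r$ in a loop does not affect $\Pat$. So the group in the definition of aperiodicity contains $\{0\}\times\Z^{q-1}\times\{0\}$.

Choose a word of types $xwy$ with pattern $\pi$, where $x$ and $y$ are letters. If $\pi$ is decreasing, choose $2\cdots2$. Let $A(i,j)$ be the indicator that $iwj$ has pattern $\pi$. Given letters $x'$ and $y'$, consider the four closed paths with types $iwj1^h$, where $i\in\{x,x'\}$ and $j\in\{y,y'\}$. They have equal lengths, and only one window per period contains both variable letters. So the alternating sum of $g_\pi[\,\cdot\,]$ over these paths is
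\[A(x,y)-A(x',y)-A(x,y')+A(x',y').\]
It suffices to make this $\pm1$. For $h=2$, the letters $1$ and $2$ do so. For $h\ge3$, we find a zero row and a zero column of $A$.

If $w$ has a letter larger than $1$, then row $1$ or row $q$ is zero, because in one of them the first entry compares wrongly with that letter. Likewise, if $w$ has a letter smaller than $q$, then column $1$ or column $q$ is zero. This leaves $w=1\cdots1$ and $w=q\cdots q$, where $\pi$ is not decreasing. In the first case $A(i,j)=1$ forces $j>1$. So row $1$ is zero if $\pi(1)>\pi(h)$, and row $q$ is zero otherwise. In the second case $A(i,j)=1$ forces $i<q$. So column $q$ is zero if $\pi(1)>\pi(h)$, and column $1$ is zero otherwise. Hence $\pi$ is aperiodic.

\subsection{Baxter permutations and their relatives}\label{sec:baxter}

Let $\CC=\Av(B)$ be as in case (B). We describe the fifteen trees together. For the five families named after Theorem \ref{thm:examples}, succession rules can be found in \cite{BGRR}.

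\subsubsection*{The succession rule}

The \emph{sites} of $\sigma\in\CC^n$ are the $n+1$ gaps below, between and above its values. A site is \emph{active} if appending an entry there gives an element of $\CC$. The lowest and the highest site are always active.

Let $p$ be the last entry, and append $p'$ in an active site. That site splits in two, and inactive sites remain inactive. A site can become inactive only through an occurrence in which $pp'$ is the underlined pair. This requires the site, and also some earlier entry, to lie between $p$ and $p'$ in value. If there is such an entry and $p'<p$, then among the sites between $p'$ and $p$:
\begin{itemize}
\item forbidding $2\underline{41}3$ deactivates all but the one adjacent to $p'$;
\item forbidding $3\underline{41}2$ deactivates all but the one adjacent to $p$.
\end{itemize}
For $p'>p$, the same holds with $3\underline{14}2$ and $2\underline{14}3$, respectively. In particular, at most one of the two sites adjacent to the last entry is inactive. The state is $\uparrow$ or $\downarrow$ if the upper or the lower one is inactive, and $\circ$ otherwise. The coordinates of $k\in\Z_{\ge0}^2$ are the numbers of active sites below and above the last entry, each decreased by one.

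A \emph{descent of order $r\ge0$} uses the $(r+1)$-th active site below $p$. We call it \emph{plain} if $r=0$ and the state is not $\downarrow$. This is exactly the case where no entry lies between $p$ and $p'$. A plain descent has jump $(0,1)$ and leads to $\circ$. Any other descent from a state $s$ acts as follows:
\[
\begin{array}{c|cccc}
B\cap\{2\underline{41}3,3\underline{41}2\}&\emptyset&\{2\underline{41}3\}&\{3\underline{41}2\}&\text{both}\\\hline
\text{jump}&(-r,r+1)&(-r,1)&(-r,\mathbf 1_{s\neq\downarrow})&(-r,0)\\
\text{new state}&\circ&\circ&\uparrow&\uparrow
\end{array}
\]
Ascents are symmetric. Let $\Sigma$ be the set of states accessible from $\circ$. Every state has a plain move to $\circ$, so the multigraph is strongly connected. Assumption \ref{ass1} holds with $\LL=\Z_{\ge0}^2\times\Sigma$. The two plain loops at $\circ$ generate $\Z^2$ and produce labels of arbitrarily large depth.

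For $r\ge1$, increasing $r$ by one adds a fixed vector to the jump. This vector is $d_\downarrow\in\{(-1,0),(-1,1)\}$ for descents and $d_\uparrow\in\{(0,-1),(1,-1)\}$ for ascents. Since $B\ne\emptyset$, the pair $(-1,1),(1,-1)$ does not occur. So $d_\downarrow,d_\uparrow$ is a basis of $\Z^2$, and the jumps are spread out.

The matrix $M(u)$ is finite on the open cone $U=\{u:u\cdot d_\downarrow<0,\ u\cdot d_\uparrow<0\}$, which is contained in $(0,\infty)^2$. On $U$ the plain moves have weight at least $1$, so
\[\lambda(u)^2\ge(M(u)^2)_{\circ\circ}\ge\sum_sM(u)_{\circ s}.\]
The right-hand side tends to infinity at the boundary of $U$ and as $|u|\to\infty$. So $\lambda$ has a minimizer in $U$. For this $u$, Assumption \ref{ass2} holds, the family is critical, and $H_n=O(\log n)$.

\subsubsection*{The patterns}

We show that the moves always determine the pattern. For each entry $x$ created in a window, we record on which side of the last entry $p$ it lies, and the number $j$ of active sites between $x$ and $p$. A descent of order $r$ updates these data as follows.
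\begin{itemize}
\item If $x\ge p$, then $x>p'$, and $j$ increases by the second coordinate of the jump.
\item If $x<p$ and $r<j$, then $x<p'$, and $j$ becomes $j-r$.
\item If $x<p$ and $r\ge j$, then $x>p'$. In the four columns of the table, $j$ becomes $r+1-j$, $1$, $0$ and $0$, respectively.
\end{itemize}
Ascents are symmetric. So Assumption \ref{ass3} holds with no condition on the labels, and the family is label-determined.

Every path of moves occurs in the tree, and $\CC$ is closed under taking consecutive patterns. Hence $\Pat$ takes its values in $\CC$. The four forbidden patterns begin and end with $2$ or $3$, so $\CC$ is closed under adding a minimum or a maximum at either end. For $\pi\in\CC$, the path of $1\oplus\pi$ therefore has pattern $\pi$. Thus $\mu_\pi>0$ if and only if $\pi\in\CC$. Both monotone patterns belong to $\CC$, so $\mu_\pi<1$ for $|\pi|\ge2$. Theorem \ref{thm:var} gives item 2 of Theorem \ref{thm:examples}.

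\subsubsection*{Aperiodicity and the rank of the covariance matrix}

Let $h\ge2$, and let $\iota$ be the increasing permutation of size $2h$. For $\tau\in\CC$, the path $c_\tau$ of $\iota\oplus\tau\oplus\iota$ is closed. It begins and ends with $h$ copies of the plain ascent at $\circ$. So its periodic repetition has, per period, the same patterns of size $h$ as $\iota\oplus\tau\oplus\iota$, apart from increasing ones.

Let $\pi\in\CC^h$. A descent of order $r\ge1$ from $\circ$, followed by a plain descent, is a closed path with only decreasing patterns. Varying $r$, and doing the same with ascents, shows that the group in the definition of aperiodicity contains $\{0\}\times\Z^2\times\{0\}$. Suppose that $\pi$ is not a direct sum. Then the plain ascent at $\circ$ shows that the group contains $(1,0,0)$. Also $g_\pi[c_\pi]=1$, because every interval of length $h$ that meets a copy of $\iota$ carries a direct sum. So $\pi$ is aperiodic. If $\pi$ is a direct sum, it is not a skew sum, and we argue in the same way with $\ominus$ and a decreasing permutation.

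Finally, let $f$ be supported on $\CC^h$, with $\gamma_f=0$. By Theorem \ref{thm:var}, $g_f[c]=\mu_f\ell(c)$ for all closed paths. The plain ascent at $\circ$ gives $f(12\cdots h)=\mu_f$. The path $c_\tau$ then shows that $f-\mu_f$ sums to zero over the consecutive patterns of size $h$ of $\iota\oplus\tau\oplus\iota$.

For $\tau\in\CC^{h-1}$, let $\phi(\tau)$ be the corresponding sum for $\iota\oplus\tau$. The sum for $\tau\oplus\iota$ is then $-\phi(\tau)$. Applying the identity to $\iota\oplus\pi\oplus\iota$, with $\pi\in\CC^h$, we obtain
\[f(\pi)=\mu_f+\phi\big(\pat_{[2,h]}(\pi)\big)-\phi\big(\pat_{[1,h-1]}(\pi)\big).\]
Conversely, let $f$ have this form, with any constant $\mu$ and any function $\phi$. Then $\coc(f,\sigma)=\mu|\sigma|+O(1)$ on $\CC$, so $\gamma_f=0$.

If the pair $(\mu,\phi)$ gives $f=0$, the increasing pattern shows that $\mu=0$. Reading along $\tau\oplus\iota$ then shows that $\phi$ is constant. So the functions on $\CC^h$ with $\gamma_f=0$ form a space of dimension $|\CC^{h-1}|$. Patterns outside $\CC$ never occur, and hence the covariance matrix has rank $|\CC^h|-|\CC^{h-1}|$. This completes the proof of Theorem \ref{thm:examples}.

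\end{document}
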